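# A PROBABILITY FOR THE NUMBER OF MODES THAT IS VALID FOR EVERY DENSITY

Claude

*Autonomous unpublished manuscript*

Bootstrap probabilities for the number of modes of a density do not converge to the truth, and it has been argued that no meaningful probability of this kind exists. We show that one is supplied by the ordinary posterior distribution of a Bayesian histogram, under an explicit prior that does not depend on sample size. It has three properties. First, it has a frequentist interpretation. For any $r<1$, the chance that the posterior probability of the true hypothesis "at most $k$ modes" ever falls below $\alpha$, at any sample size, is at most a constant multiple of $\alpha^r$, uniformly over all densities on the line. Second, with probability 1 it converges to the true number of modes for every density. No conditions on smoothness, tails, shoulders or flat stretches are needed. Third, at each bounded, compactly supported, piecewise monotone density it finds all the modes with a sample size that is within a squared logarithm of that needed by a test designed for that density. No bandwidth has to be chosen. The results derive from a stronger property: with high posterior probability, every rise and every fall of the random histogram has the correct sign.

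**1. Introduction.** A statistician who sees two peaks in a density estimate would like to say how probable it is that the density has two modes. Efron and Tibshirani (1998), developing an idea of Silverman (1981), proposed to answer by counting the modes of bootstrapped kernel estimators. They sought a number that could be read both as a posterior probability and as a confidence level. Hall and Ooi (2004) showed that at the usual bandwidth this number has a random limit. They showed too that oversmoothing helps only if the bandwidth is matched to the widths of the bumps being sought. They concluded that the likelihood of a given number of modes cannot be meaningfully assessed, and turned to excess mass instead.

One obstacle is certainly real. A very small perturbation can add any number of modes to a density, and so there is no nontrivial upper confidence bound for that number [Donoho (1988)]. This leaves room for a probability that meets three requirements. It should seldom give strong support to modes that are absent, whatever the density. It should converge to the truth. And it should find the modes that are present almost as soon as any method could.

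We prove that a single posterior distribution meets all three. The prior is a random histogram with knots at dyadic rationals and a flat distribution for the cell probabilities. It is proper and conjugate, and is the same for all sample sizes. The first two requirements are met for every density on the line, and the first holds simultaneously for all sample sizes.

Frequentist theory provides lower confidence bounds for the number of modes, rather than probabilities. See Donoho (1988), Davies and Kovac (2004), Dümbgen and Walther (2008) and Li, Munk, Sieling and Walther (2020). Wang and Ramdas (2026) give sequential tests of unimodality on the integers. Posterior distributions for the number of modes have been computed since Escobar and West (1995). However, the consistency theory descending from Schwartz (1965) does not apply to them directly, because every neighborhood of the true density contains densities with more modes. For the related hypothesis of monotonicity, Scott, Shively and Walker (2015) study Bayes factors in regression. Salomond (2018), Chakraborty and Ghosal (2021) and Wang and Ghosal (2023) obtain uniform error control by replacing the hypothesis with a shrinking neighborhood of it. We use the posterior probability of the hypothesis itself, and we know of no earlier prior for which this has been shown to meet the three requirements.

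Priors of our general type are familiar; see Barry and Hartigan (1992) and Scargle (1998). Simensen, Christensen and Hjort (2025) prove Hellinger consistency for a closely related histogram estimator. The device of bounding a posterior probability by comparing a model with the one obtained by adding or deleting a parameter is also known, for example from Hoffmann, Rousseau and Schmidt-Hieber (2015). Our main step is to delete all wrongly signed knots, in the manner of pooling adjacent violators, and to bound the total loss of likelihood by a quantity whose distribution can be controlled without reference to the density.

Section 2 describes the method and Section 3 states its properties. Proofs are given in Sections 4 and 5.

## 2. Methodology and general properties.

2.1. *Counting modes without smoothness.* Let $X_1,X_2,\ldots$ be independent, with density $f$ on the real line. Write $F(A)=\int_Af$, and let $N(A)=N_n(A)$ be the number of $X_1,\ldots,X_n$ that lie in $A$. For a bounded interval $A$ of length $|A|>0$, put $\bar f(A)=F(A)/|A|$. Write $A<B$ if $A$ lies entirely to the left of $B$.

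Define the number of modes, $M(f)$, to be the supremum of the integers $k\ge1$ for which there exist intervals $A_1<\cdots<A_{2k-1}$ satisfying

$$\bar f(A_i)>\bar f(A_j)\qquad\text{whenever $i$ is odd and $|i-j|=1$.}\tag{2.1}$$

This makes sense for every density and may be infinite. For a continuous or piecewise monotone density it is the usual count, in which a flat top is one mode and a shoulder is not a mode.

We shall use two elementary facts. If a histogram has a nonzero jump between each pair of adjacent cells, then its number of modes is one more than the number of cells at which a fall is followed by a rise. And if $f$ is alternately nondecreasing and nonincreasing on $2k$ successive intervals that cover the line, then $M(f)\le k$. Both are seen by choosing in each $A_i$ a point where the function is at least its average if $i$ is odd, and at most its average if $i$ is even.

2.2. *The prior and the posterior.* Let $\mathcal D$ be the set of dyadic rationals. For $b\in\mathcal D$ let $\ell(b)$ be the least integer $\ell\ge0$ such that $2^\ell b$ is an integer. Fix $\kappa\in(0,1]$ and put

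$$w(b)=\{2^{\ell(b)}(1+|b|)\}^{-2},\qquad q(b)=\kappa\,w(b)^2,\qquad \omega=\sum_{b\in\mathcal D}w(b).$$

Note that $\sum_bw(b)^r<\infty$ for each $r>\frac12$.

A set of *knots* $S=\{s_0<\cdots<s_J\}\subset\mathcal D$, with $J\ge1$, determines *cells* $I_i=(s_{i-1},s_i]$. We call $s_1,\ldots,s_{J-1}$ the interior knots. A probability vector $p=(p_1,\ldots,p_J)$ determines the density $g$ that equals $p_i/|I_i|$ on $I_i$ and vanishes outside $(s_0,s_J]$. The prior for $(S,p)$ is proportional to

$$\Big\{\prod_{b\in S}q(b)\Big\}\,dp_1\cdots dp_{J-1}.\tag{2.2}$$

This measure has total mass at most $\prod_b\{1+q(b)\}<\infty$.

Write $\Pi_n$ for the posterior given $X_1,\ldots,X_n$. Under $\Pi_n$ the probability of $S$ is proportional to

$$W(S)=\frac{\prod_{b\in S}q(b)}{(n+J-1)!}\;\prod_{i=1}^J\frac{N(I_i)!}{|I_i|^{N(I_i)}}\tag{2.3}$$

if all the data lie in $(s_0,s_J]$; otherwise $W(S)=0$. Given $S$, the vector $p$ is Dirichlet with parameters $N(I_i)+1$. The sum $\sum_SW(S)$ is a multiple of the prior predictive density, and so is positive and almost everywhere finite. Hence $\Pi_n$ is well defined with probability 1, whatever $f$ may be. The probability that we attribute to $k$ modes is $\Pi_n\{M(g)=k\}$.

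2.3. *Faithful histograms.* Besides $g$, two other step functions are associated with $S$. The true histogram $f_S$ equals $\bar f(I_i)$ on $I_i$, and the empirical histogram $\hat f_S$ equals $N(I_i)/(n|I_i|)$ there. Both vanish outside $(s_0,s_J]$. Say that two step functions *agree* at an interior knot if their jumps there are both positive or both negative. In all other cases, including that of a zero jump, they *disagree*.

Call $g$ *faithful* if it agrees with $f_S$ at every interior knot. A faithful histogram makes no false statement about shape. Wherever it rises or falls from one cell to the next, the average of $f$ does the same. Using cells as the intervals at (2.1), we see that

$$M(g)\le M(f)\qquad\text{if $g$ is faithful.}\tag{2.4}$$

The reason the posterior behaves differently from the bootstrap is roughly as follows. A bootstrapped kernel estimator must slope one way or the other, even where the data cannot tell which way is correct. A histogram can stay flat. In (2.3) a knot at $b$ costs a factor of at least about $n^{1/2}/q(b)$. A knot of the wrong sign can recover only the likelihood gain that noise produces on the two adjacent cells. Since these cells both end at $b$, the logarithm of that gain is typically of size $\log\log n$, however irregular $f$ is. On the other hand, a rise or fall whose log-likelihood gain exceeds a sufficiently large multiple of $\log n$ repays the cost of the knots that describe it.

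2.4. *Computation and limitations.* Apart from a factor that depends only on $J$, (2.3) is a product over cells. On a finite grid the posterior can therefore be sampled exactly, by the usual recursions for product partition models. The proof of Theorem 3.1 below applies unchanged when $\mathcal D$ is replaced by a subset, provided the posterior is defined.

We have not tried to optimize constants, and those produced by the proofs are large. We do not know whether Theorem 3.1(a) holds with $r=1$, and we have not treated priors with continuously distributed knots.

## 3. Theoretical properties of the posterior probabilities.

3.1. *Frequentist interpretation.* Our main result bounds the support that the posterior can ever give to a false feature. It makes no assumption about $f$.

THEOREM 3.1 (Calibration, uniformly in the density and the sample size). *Let $\frac12<r<1$ and $0\le\gamma<\frac12$. There is a constant $C$, depending only on $r$ and $\gamma$, such that the following hold for every density $f$ and every $\kappa\in(0,1]$.*

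(a) *For all $0<\alpha\le\frac12$,*

$$P_f\{\Pi_n(g\text{ is faithful})\le\alpha\ \text{ for some }n\ge1\}\le C(\kappa\alpha)^r.$$

(b) *We have*

$$E_f\Big[\Big\{\sup_{n\ge1}\,n^\gamma\,\Pi_n(g\text{ is not faithful})\Big\}^r\Big]\le C\kappa^r.$$

By (2.4), if $f$ has at most $k$ modes then $\Pi_n\{M(g)\le k\}\ge\Pi_n(g\text{ is faithful})$. Suppose $\kappa$ is chosen so that $C\kappa^r\le1$. Then the $r$th power of $\Pi_n\{M(g)\le k\}$ is a $p$-value for the hypothesis of at most $k$ modes, valid at all levels up to $\frac12$. It is valid simultaneously for all $k$, and under any rule for deciding when to stop sampling.

The power can be dispensed with on any fixed range of levels. Given $\alpha_0>0$, choose $\kappa$ so that $C\kappa^r\le\alpha_0^{1-r}$. Then for every $\alpha\in[\alpha_0,\frac12]$, the posterior $\alpha$-quantile of $M(g)$ is a lower confidence bound for $M(f)$ with coverage at least $1-\alpha$, simultaneously for all $n$.

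3.2. *Convergence to the true number of modes.* For an interval $A=(b,b']$ with endpoints in $\mathcal D$, define

$$\lambda_n(A)=4\log\frac{3n}{\kappa\,w(b)\,w(b')},\qquad e_n(A)=2\Big\{\frac{\lambda_n(A)}{n|A|}\Big\}^{1/2}.$$

Let $M_n(f)$ be defined as $M(f)$ was, except that the intervals must be of this form and (2.1) is strengthened to

$$\bar f(A_i)^{1/2}-e_n(A_i)>\bar f(A_j)^{1/2}+e_n(A_j)\qquad\text{whenever $i$ is odd and $|i-j|=1$.}\tag{3.1}$$

Thus $M_n(f)$ is a nonrandom count of the modes that stand clear of the noise at sample size $n$. Each peak and trough may be measured on its own scale.

THEOREM 3.2 (Consistency at every density). *Let $0\le\gamma<\frac12$.*

(a) *There is a constant $C$, depending only on $\gamma$, such that for every density $f$ and all $n\ge1$,*

$$E_f\,\Pi_n\{M_n(f)\le M(g)\le M(f)\}\ge1-Cn^{-\gamma}.$$

(b) *If $M(f)<\infty$ then, with probability 1,*

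$$\Pi_n\{M(g)=M(f)\}=1-O(n^{-\gamma}).$$

*If $M(f)=\infty$ then, with probability 1, $\Pi_n\{M(g)\ge k\}\to1$ for every $k$.*

The density may be unbounded, or have shoulders, flat stretches, gaps in its support or arbitrarily heavy tails. In particular, outlying data do not have to be removed before modes are counted. There is no conflict with Donoho's (1988) theorem, which implies only that the convergence in part (b) cannot be uniform in $f$.

3.3. *Densities with small modes.* Next we compare the posterior with the best test that could be devised for one particular alternative. Let $L\ge1$ and $k\ge2$. Assume that $f\le L$, that $f$ vanishes outside $[-L,L]$, and that there are points $-L=x_0<\cdots<x_{2k}=L$ such that $f$ is nondecreasing on $(x_{i-1},x_i)$ for odd $i$ and nonincreasing there for even $i$. Call this condition $(\mathrm C_{k,L})$. Let

$$\delta(f)=\inf\{\|f^{1/2}-f_1^{1/2}\|_2:\ f_1\text{ is a density and }M(f_1)<k\}$$

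be the Hellinger distance from $f$ to the densities with fewer than $k$ modes.

THEOREM 3.3 (Near-optimal sensitivity at each density). *Assume $(\mathrm C_{k,L})$, and let $n\ge2$.*

(a) *There is a constant $C_0$, depending only on $L$ and $\kappa$, such that if $n\delta(f)^2\ge C_0(\log n)^2$ then $M_n(f)=M(f)=k$. In that case $E_f\,\Pi_n\{M(g)=k\}\ge1-Cn^{-\gamma}$, with $C$ and $\gamma$ as in Theorem 3.2.*

(b) *Any level $\alpha$ test of the hypothesis of fewer than $k$ modes, based on $n$ observations, has power at most $\alpha+n^{1/2}\delta(f)$ at $f$.*

The constants do not depend on $f$ or $k$, and so both may vary with $n$. Some logarithmic loss is unavoidable when the position of a narrow bump is unknown; see Dümbgen and Walther (2008).

For bumps of a regular shape, (3.1) loses only one logarithm. Consider the example that Hall and Ooi (2004) used to show the difficulty of bandwidth choice. There $f$ is unimodal with a shoulder at a point $z$, at which $f'=f''=0$ and, after reflection if necessary, $f'''>0$. The perturbed density is

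$$f_n(x)=(1+h^4)^{-1}\big[f(x)+h^3\psi\{(x-z)/h\}\big],$$

where $h=h(n)\to0$ and $\psi$ is a smooth, symmetric, compactly supported density with $\psi''(0)<0$. They proved that no procedure can reliably distinguish $f_n$ from $f$ unless $nh^7\to\infty$. Now, uniformly for bounded $y$,

$$(1+h^4)f_n(z+hy)=f(z)+h^3\{\tfrac16f'''(z)y^3+\psi(y)+o(1)\},$$

and $\frac16f'''(z)y^3+\psi(y)$ is strictly decreasing for small $y>0$. Hence there are intervals $A_1<A_2$, with lengths of size $h$, between which the average of $f_n$ falls by an amount of size $h^3$. Take $A_3$ to be a fixed short interval at the main mode. If $nh^7$ exceeds a sufficiently large multiple of $\log n$, then the endpoints can be chosen so that $e_n(A_i)=O[\{(\log n)/(nh)\}^{1/2}]$, and (3.1) holds. The posterior therefore finds the second mode under $f_n$, and concentrates on a single mode under $f$, without knowledge of $h$ or $z$.

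## 4. Proof of Theorem 3.1.

Put $\phi(x)=x\log x-x+1$ and $K(x,y)=y\,\phi(x/y)$, with $K(0,0)=0$ and $K(x,0)=\infty$ for $x>0$. The function $K$ is convex and homogeneous, and hence subadditive. It satisfies $K(x,y)\ge(x^{1/2}-y^{1/2})^2$. If $\xi$ is binomial $(n,\pi)$, Chernoff's inequality gives

$$P\{K(\xi,n\pi)+K(n-\xi,n-n\pi)>t\}\le2e^{-t}.\tag{4.1}$$

Define $d_n(A)=K\{N_n(A),nF(A)\}$. We work on the event, of probability 1, that $\Pi_n$ is defined for all $n$ and that $d_n(A)<\infty$ for all $n$ and all intervals $A$ with endpoints in $\mathcal D$.

4.1. *The effect of a single knot.* Suppose $W(S)>0$, and let $b$ be an interior knot of $S$ with neighbors $a<b<c$. Put $N_1=N(a,b]$, $N_2=N(b,c]$, $N_0=N_1+N_2$ and

$$\beta(u)=u^{N_1}(1-u)^{N_2},\qquad u_0=\frac{b-a}{c-a},\qquad \hat u=\frac{N_1}{N_0},$$

with $\hat u=u_0$ if $N_0=0$. Define

$$\Lambda=\Lambda(S,b)=\log\{\beta(\hat u)/\beta(u_0)\}\ge0,\qquad H(S)=\sum_{i=1}^Jd_n(I_i).$$

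LEMMA 4.1. (i) *We have $W(S)\le3n^{-1/2}q(b)\,e^{\Lambda}\,W(S\setminus\{b\})$.*

(ii) *Given $S$, the posterior probability that $g$ and $\hat f_S$ disagree at $b$ is at most $e^{-\Lambda}$.*

(iii) *The difference $H(S)-H(S\setminus\{b\})$ is nonnegative. It is at least $\Lambda$ if $\hat f_S$ and $f_S$ disagree at $b$.*

PROOF. Since $N_1!\,N_2!/N_0!=(N_0+1)\int_0^1\beta$, (2.3) gives

$$\frac{W(S)}{W(S\setminus\{b\})}=q(b)\,\frac{N_0+1}{n+J-1}\int_0^1\frac{\beta(u)}{\beta(u_0)}\,du.$$

Here $J\ge2$, so (i) is immediate if $N_0=0$. Suppose $N_0\ge1$. Since $(\log\beta)''\le-N_0$ and $\hat u$ maximizes $\beta$, we have $\int\beta\le\beta(\hat u)(2\pi/N_0)^{1/2}$. Also $(N_0+1)N_0^{-1/2}\le(n+1)n^{-1/2}$. This proves (i).

Let $u$ be the share of the mass of $g$ on $(a,c]$ that lies in $(a,b]$. Given $S$, the posterior density of $u$ is proportional to $\beta$. The jumps of $g$ and $\hat f_S$ at $b$ have the signs of $u_0-u$ and $u_0-\hat u$, respectively. If $\hat u=u_0$ then (ii) is trivial. If $\hat u<u_0$, log-concavity gives $\beta(u_0+x)\le e^{-\Lambda}\beta(\hat u+x)$ for $0\le x\le1-u_0$. Integrating, we find that the posterior probability of $u\ge u_0$ is at most $e^{-\Lambda}$. The case $\hat u>u_0$ is symmetric.

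Part (iii) is trivial if $N_0=0$. Otherwise put $u_*=F(a,b]/F(a,c]$. Direct calculation shows that

$$H(S)-H(S\setminus\{b\})=\log\{\beta(\hat u)/\beta(u_*)\}\ge0.$$

The jump of $f_S$ at $b$ has the sign of $u_0-u_*$. So if $\hat f_S$ and $f_S$ disagree, $u_0$ lies between $\hat u$ and $u_*$. Since $\beta$ is unimodal with mode $\hat u$, it follows that $\beta(u_0)\ge\beta(u_*)$. $\square$

Let $\mathcal E$ be the event that $g$ and $\hat f_S$ agree at all interior knots. Multiply the bounds in (i) and (ii), sum over the sets $S$ that have $b$ as an interior knot, and then sum over $b$. We obtain

$$\Pi_n(\mathcal E^c)\le3n^{-1/2}\sum_bq(b)\le3\kappa\omega\,n^{-1/2}.\tag{4.2}$$

4.2. *Removing all the false knots.* Put $\tau(b)=\log\{4\omega/w(b)\}>0$. Call an interior knot $b$ of $S$ *removable* if $\hat f_S$ and $f_S$ disagree at $b$, or if $\Lambda(S,b)\le\tau(b)$. Call $S$ *reduced* if it has no removable knot.

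Given $S$ with $W(S)>0$, delete its leftmost removable knot, recompute the histograms, and repeat. The process ends at a reduced set $S'$ with the same extreme knots. Let $T=S\setminus S'$. By Lemma 4.1(iii), at each deletion $\Lambda$ is at most $\tau(b)$ plus the decrease in $H$. These decreases telescope, and $3q(b)e^{\tau(b)}=12\omega\kappa w(b)$. Hence, by Lemma 4.1(i),

$$W(S)\le W(S')\,e^{H(S)-H(S')}\prod_{b\in T}\{12\omega\kappa\,w(b)\,n^{-1/2}\}.\tag{4.3}$$

For a finite set $T\subset\mathcal D$, define $Z_n(T)$ to be the supremum of $\sum_Ad_n(A)$ over all families of disjoint intervals $A=(a,c]$ that have both endpoints in $\mathcal D$ and at least one endpoint in $T$. Every cell of $S$ that is not a cell of $S'$ has an endpoint in $T$, and $d_n\ge0$. Therefore

$$H(S)-H(S')\le Z_n(T).$$

The right-hand side does not depend on $S'$. The pair $(S',T)$ determines $S$, and so on summing (4.3) we obtain

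$$\Pi_n(S\text{ is not reduced})\le R_n\,\Pi_n(S\text{ is reduced}),\tag{4.4}$$

where, with the sum taken over finite subsets of $\mathcal D$,

$$R_n=\sum_{T\ne\emptyset}e^{Z_n(T)}\prod_{b\in T}\{12\omega\kappa\,w(b)\,n^{-1/2}\}.$$

If $S$ is reduced then $\hat f_S$ agrees with $f_S$ at all interior knots, so that $\mathcal E$ implies faithfulness. Furthermore, by Lemma 4.1(ii), the conditional probability of $\mathcal E^c$ given a reduced $S$ is at most $\sum_be^{-\tau(b)}=\frac14$. Combining these facts with (4.2) and (4.4), we deduce that

$$\Pi_n(g\text{ is faithful})\ge\frac{3}{4(1+R_n)},\tag{4.5}$$

$$\Pi_n(g\text{ is not faithful})\le R_n+3\kappa\omega\,n^{-1/2}.\tag{4.6}$$

4.3. *A maximal inequality.* The reverse martingales used below are classical [see Shorack and Wellner (1986)], and the repeated use of Doob's inequality follows Cairoli (1970).

LEMMA 4.2. *For each $0<r<1$ there is a constant $C$, depending only on $r$, such that for every density $f$, every integer $m\ge1$ and every $T\subset\mathcal D$ with $j\ge1$ elements,*

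$$E_f\max_{m\le n<2m}e^{rZ_n(T)}\le(C\log2m)^{2j}.$$

PROOF. *Step* 1: *Reduction to uniform data.* Apply the distribution function of $f$ to the data and to the intervals. The data become independent uniform variables $U_1,U_2,\ldots$ on $(0,1)$. An interval $A$ becomes an interval of length $F(A)$ having, with probability 1, the same counts. Disjoint intervals remain disjoint, and those of length zero may be ignored.

A *slot* is a point of $T$ together with a direction, left or right. There are $2j$ slots. Each interval in a family defining $Z_n(T)$ can be assigned to a slot from which it extends, and no two intervals share a slot. Write $A_i(s)$ for the transformed interval of length $s$ in slot $i$. It increases with $s$, and only countably many values of $s$ occur.

*Step* 2: *Grouping by size.* Choose $\eta>0$ and $\rho>1$ such that $\theta=(r+\eta)\rho^2<1$. Cover the integers in $[m,2m)$ by a bounded number of blocks $[n_0,\rho n_0)$, where each $n_0$ is an integer. Say that an interval of length $s$ has *size* $k\ge0$ if $\rho^{-k}\le s<\rho^{1-k}$.

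Discard every interval for which $ns\le1$ and the count is zero. Such an interval has $d_n=ns\le1$, so the discarded intervals contribute a factor of at most $e^{2j}$. If $ns\le1$ and the count is positive, then $d_n\ge K(1,ns)\ge-\log(ens)$. It follows that every retained interval of size $k$ satisfies

$$e^{rd_n}\le v_k\,e^{(r+\eta)d_n},\qquad\text{where }v_k=\min\{1,(2em\rho^{1-k})^\eta\}.$$

Note that $\sum_kv_k\le C\log2m$.

Fix a block, a set of occupied slots, which we label $1,\ldots,h$, and sizes $k_1,\ldots,k_h$. Let $Y$ be the supremum of

$$\exp\Big[(r+\eta)\sum_{i=1}^hK\{N_n(A_i(s_i)),ns_i\}\Big]$$

over $n$ in the block and over lengths $s_i$ of the given sizes for which the $A_i(s_i)$ are disjoint subintervals of $(0,1]$. We may assume that such lengths exist. The sum of $\prod_iv_{k_i}$ over all choices of occupied slots and sizes is at most $(1+\sum_kv_k)^{2j}$. Hence it suffices to prove that

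$$E(Y)\le4^{h+1}\{2/(1-\theta)\}^h.\tag{4.7}$$

*Step* 3: *Reduction to fixed intervals.* Put $B_i=A_i(\rho^{-k_i})$ and $\mu_i=n_0\rho^{-k_i}$. The $B_i$ are disjoint. Define the vectors

$$V^0=\big(N_{n_0}(B_i)/\mu_i\big)_{i\le h},\qquad V(n,s)=\big(N_n\{A_i(s_i)\}/(ns_i)\big)_{i\le h},$$

and the convex function $\Phi(x)=\exp\{\frac12\theta\sum_i\mu_i\phi(x_i)\}$. Since $ns_i\le\rho^2\mu_i$, we have $Y\le\sup\Phi\{V(n,s)\}^2$.

Let $\mathcal H_{i,s}$ be the $\sigma$-field that records, for each $l$, whether $U_l\in A_i(s)$ and, if not, the value of $U_l$. It decreases as $s$ increases. Given $\mathcal H_{i,s_i}$, the points inside $A_i(s_i)$ are uniformly distributed there. So conditional expectation replaces $N_{n_0}(B_i)/\mu_i$ by $N_{n_0}\{A_i(s_i)\}/(n_0s_i)$, and leaves unchanged the counts of intervals disjoint from $A_i(s_i)$.

Let $\mathcal G_n$ be generated by the symmetric functions of $U_1,\ldots,U_n$ and by $U_{n+1},U_{n+2},\ldots$. It decreases as $n$ increases. For $n\ge n_0$, conditional expectation given $\mathcal G_n$ replaces $N_{n_0}(A)/n_0$ by $N_n(A)/n$.

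Thus $V(n,s)$ is obtained from $V^0$ by taking conditional expectations given $\mathcal H_{1,s_1},\ldots,\mathcal H_{h,s_h}$ and $\mathcal G_n$, in that order. For $\xi\ge0$ put

$$\mathcal M_i\xi=\sup_sE(\xi\mid\mathcal H_{i,s}),\qquad \mathcal M_0\xi=\sup_nE(\xi\mid\mathcal G_n).$$

Applying Jensen's inequality $h+1$ times, we see that

$$\sup\Phi\{V(n,s)\}\le\mathcal M_0\mathcal M_h\cdots\mathcal M_1\Phi(V^0).$$

By Doob's inequality, $E(\mathcal M_i\xi)^2\le4E\xi^2$ for each $i$. Therefore

$$E(Y)\le4^{h+1}E\exp\Big[\theta\sum_{i=1}^hK\{N_{n_0}(B_i),\mu_i\}\Big].$$

*Step* 4: *The multinomial bound.* Add to the last sum the nonnegative term for the complement of $\bigcup_iB_i$. The result is $n_0$ times the relative entropy of the empirical cell probabilities with respect to the true ones. By the chain rule for relative entropy it is a sum of $h$ terms. Conditional on the counts of $B_1,\ldots,B_{i-1}$, the $i$th term has the form appearing in (4.1). Its conditional exponential moment of order $\theta$ is therefore at most $1+2\theta/(1-\theta)\le2/(1-\theta)$. This proves (4.7). $\square$

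4.4. *Completion of the proof.* Let $\frac12<r<1$. Using Lemma 4.2, the inequality $(\sum x_i)^r\le\sum x_i^r$ and the finiteness of $\sum_bw(b)^r$, we obtain

$$E_f\max_{m\le n<2m}R_n^r\le\sum_{T\ne\emptyset}\prod_{b\in T}\big[\{12\omega\kappa w(b)\}^rm^{-r/2}(C\log2m)^2\big]\le e^{y_m}-1,$$

where $y_m=C'\kappa^rm^{-r/2}(\log2m)^2$. The $y_m$ are bounded uniformly in $m$ and $\kappa$, so $e^{y_m}-1\le C''y_m$. Multiply by $(2m)^{\gamma r}$ and sum over $m=1,2,4,\ldots$. Since $\gamma<\frac12$, this gives

$$E_f\sup_{n\ge1}(n^\gamma R_n)^r\le C\kappa^r.\tag{4.8}$$

Part (b) of the theorem follows from (4.6) and (4.8). If $\alpha\le\frac12$ and $\Pi_n(g\text{ is faithful})\le\alpha$, then (4.5) implies that $R_n\ge3/(4\alpha)-1\ge1/(4\alpha)$. Part (a) now follows from (4.8) and Markov's inequality.

## 5. Proofs of Theorems 3.2 and 3.3.

5.1. *Proof of Theorem* 3.2. First we show that the posterior omits no knots that the data require. Write $\widehat F_S(A)=\int_A\hat f_S$. On the event $\mathcal E$ no two adjacent cells are both empty, and so $J\le2n+1$.

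Fix $A=(b,b']$ with endpoints in $\mathcal D$, and let $S$ satisfy $W(S)>0$ and $J\le2n+1$. Form $S^+$ by adding to $S$ those of $b$ and $b'$ that lie in $(s_0,s_J)$. If a cell $I$ of $S$ is divided into cells $I'$ of $S^+$, then

$$\frac{\prod_{I'}N(I')!}{N(I)!}\ge\prod_{I'}\Big\{\frac{N(I')}{N(I)}\Big\}^{N(I')},$$

because a multinomial probability cannot exceed 1. Also $n\widehat F_S(I')=N(I)|I'|/|I|$, and these numbers add to $N(I)$. Since $q\le1$ and $n+J+1\le5n$, it follows from (2.3) that

$$\frac{W(S^+)}{W(S)}\ge\frac{q(b)q(b')}{25n^2}\exp\Big[\sum_{I'}K\{N(I'),n\widehat F_S(I')\}\Big],$$

where the sum is over all cells of $S^+$.

The set $A\cap(s_0,s_J]$ is a union of cells of $S^+$, and both $N$ and $\widehat F_S$ vanish outside $(s_0,s_J]$. By subadditivity, the sum is at least $K\{N(A),n\widehat F_S(A)\}$. If this quantity exceeds $\lambda_n(A)$, then

$$W(S)\le n^{-2}\,w(b)\,w(b')\,W(S^+).$$

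For given $A$, each $S^+$ arises from at most four sets $S$. Sum over $S$ and then over $b<b'$, and use (4.2). We conclude that, with posterior probability at least $1-3\kappa\omega n^{-1/2}-2\omega^2n^{-2}$, the event $\mathcal E$ occurs and

$$K\{N(A),n\widehat F_S(A)\}\le\lambda_n(A)\qquad\text{for all $A$ with endpoints in $\mathcal D$.}\tag{5.1}$$

Let $\Omega_n$ be the event that $d_n(A)\le\lambda_n(A)$ for all such $A$. By (4.1), $P_f(\Omega_n^c)\le\omega^2n^{-4}$. If $\Omega_n$ and (5.1) both hold, then the inequality $K(x,y)\ge(x^{1/2}-y^{1/2})^2$ shows that

$$\big|\{\widehat F_S(A)/|A|\}^{1/2}-\bar f(A)^{1/2}\big|\le e_n(A)\qquad\text{for all such }A.$$

Any intervals that satisfy (3.1) for $f$ then satisfy (2.1) for $\hat f_S$, so that $M(\hat f_S)\ge M_n(f)$. On $\mathcal E$ we have $M(g)=M(\hat f_S)$. Hence, on $\Omega_n$,

$$\Pi_n\{M(g)<M_n(f)\}\le3\kappa\omega n^{-1/2}+2\omega^2n^{-2}.\tag{5.2}$$

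To prove (a), choose $\gamma'<\frac12$ and $r\in(\frac12,1)$ with $r\gamma'\ge\gamma$. A probability does not exceed its $r$th power, and so (2.4) and Theorem 3.1(b) give $E_f\Pi_n\{M(g)>M(f)\}\le Cn^{-r\gamma'}$. Combine this with (5.2) and the bound for $P_f(\Omega_n^c)$.

To prove (b), let $k\le M(f)$ be finite and choose intervals that satisfy (2.1). Averages depend continuously on the endpoints, so we may shrink the intervals slightly to put their endpoints in $\mathcal D$. For these fixed intervals $e_n\to0$, and hence $M_n(f)\ge k$ for all large $n$. By the Borel–Cantelli lemma, with probability 1 the event $\Omega_n$ occurs for all large $n$. By Theorem 3.1(b), with probability 1, $\Pi_n(g\text{ is not faithful})=O(n^{-\gamma})$. The result now follows from (2.4) and (5.2).

5.2. *Proof of Theorem* 3.3. The total variation distance between the laws of $n$-samples from $f$ and $f_1$ is at most $n^{1/2}\|f^{1/2}-f_1^{1/2}\|_2$. This proves (b).

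For (a), note that $M_n(f)\le M(f)\le k$. It suffices to show that either $M_n(f)\ge k$, or $n\delta(f)^2\le C(\log n)^2$ for a constant $C$ depending only on $L$ and $\kappa$.

Any subinterval of $[-L,L]$ of length $v\ge1/n$ contains an interval $A=(b,b']$ with $|A|\ge v/2$ and $2^{\ell(b)},2^{\ell(b')}\le16n$. We may therefore choose $C_1=C_1(L,\kappa)$ such that $\varepsilon=(C_1n^{-1}\log n)^{1/2}$ satisfies

$$\varepsilon^2\ge L/n,\qquad e_n(A)\le\varepsilon v^{-1/2}\quad\text{for each such }A.\tag{5.3}$$

Put $\zeta=f^{1/2}$ and $Q_i=(x_{i-1},x_{i+1})$ for $1\le i\le2k-1$. For $t\ge0$ let $Q_i(t)$ be $Q_i\cap\{\zeta>t\}$ if $i$ is odd, and $Q_i\cap\{\zeta<t\}$ if $i$ is even. Apart from the single point $x_i$, this set is an interval. Denote its length by $v_i(t)$. With $0^{-1/2}=\infty$, define

$$c_i=\sup_{t\ge0}\{t-\varepsilon v_i(t)^{-1/2}\}\quad(i\text{ odd}),\qquad c_j=\inf_{t\ge0}\{t+\varepsilon v_j(t)^{-1/2}\}\quad(j\text{ even}).$$

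*Case* 1: *$c_i>c_j$ whenever $i$ is odd and $j=i\pm1$.* Choose levels $t_1,\ldots,t_{2k-1}$ such that, for all these pairs,

$$t_i-\varepsilon v_i(t_i)^{-1/2}>t_j+\varepsilon v_j(t_j)^{-1/2}.\tag{5.4}$$

For odd $i$ we have $t_i<L^{1/2}$, because $v_i(t_i)>0$. So (5.4) forces each of the lengths $v_1(t_1),\ldots,v_{2k-1}(t_{2k-1})$ to be at least $\varepsilon^2/L\ge1/n$.

Next, $t_i>t_j$, and $\zeta$ is monotone on $Q_i\cap Q_j$, decreasing in the direction from $x_i$ to $x_j$. Hence the sets $Q_1(t_1),\ldots,Q_{2k-1}(t_{2k-1})$ are disjoint and are ordered from left to right. Choose subintervals $A_1,\ldots,A_{2k-1}$ of them as at (5.3). Then $\bar f(A_i)^{1/2}\ge t_i$ for odd $i$ and $\bar f(A_j)^{1/2}\le t_j$ for even $j$. Now (5.3) and (5.4) imply (3.1), and so $M_n(f)\ge k$.

*Case* 2: *$c_i\le c_j$ for some odd $i$ and $j=i\pm1$.* By reflection we may assume that $j=i+1$. Since $c_i\le L^{1/2}$ and $c_j\ge0$, there is a number $c\in[0,L^{1/2}]$ with $c_i\le c\le c_j$. By the definitions of $c_i$ and $c_j$, both $v_i(c+y)$, for $y>0$, and $v_j(c-y)$, for $0<y\le c$, are at most $\min(2L,\varepsilon^2/y^2)$. Therefore each of $\int_{Q_i}(\zeta-c)_+^2$ and $\int_{Q_j}(c-\zeta)_+^2$ is at most

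$$\int_0^{L^{1/2}}2y\min(2L,\varepsilon^2/y^2)\,dy\le\varepsilon^2(2L+\log n).$$

Define $\zeta_1$ to equal $\min(\zeta,c)$ on $(x_{i-1},x_i)$, $c$ on $[x_i,x_{i+1}]$, $\max(\zeta,c)$ on $(x_{i+1},x_{i+2})$, and $\zeta$ elsewhere. Then

$$\|\zeta-\zeta_1\|_2^2\le2\varepsilon^2(2L+\log n).$$

The function $\zeta_1$ is nondecreasing on $(x_{i-1},x_{i+2})$, so it is alternately nondecreasing and nonincreasing on $2k-2$ successive intervals. If $\|\zeta-\zeta_1\|_2<1$, then $f_1=\zeta_1^2/\|\zeta_1\|_2^2$ is a density with $M(f_1)<k$ and $\|\zeta-f_1^{1/2}\|_2\le2\|\zeta-\zeta_1\|_2$. Otherwise we use the trivial bound $\delta(f)\le2^{1/2}$. In either event,

$$\delta(f)^2\le8\varepsilon^2(2L+\log n)\le Cn^{-1}(\log n)^2.$$

Taking $C_0>C$ excludes Case 2. The last assertion of part (a) follows from Theorem 3.2(a).
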